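\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\scL}{\mathcal L}
\newcommand{\veps}{\varepsilon}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Superquadratic BSDE driven by a martingale\\ with path-dependent volatility\\[1mm]{\Large the sharp growth condition}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the one-dimensional backward stochastic differential equation
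\[
Y_t=\xi(M_{[0,T]})+\int_t^Tf(s,M_{[0,s]},Y_s,Z_sm_s)\,d\tr[M,M]_s-\int_t^TZ_s\,dM_s ,
\]
where the volatility of the martingale $M$ is a uniformly elliptic Lipschitz functional of its path and the data are Lipschitz in the path. Let $\rho(r)$ bound the Lipschitz constant of $f$ in $z$ on the ball of radius $r$, with $\rho(r)/(1+r)$ nondecreasing. We prove that all such equations have a unique solution with bounded $Z$ if and only if $\int^\infty dr/\rho(r)=\infty$. When the integral converges, we construct an equation with no solution at all, driven by a martingale arbitrarily close to Brownian motion. This disproves the assertion of Nam (2016) that every $\rho$ is admissible. For convex or concave drivers, and their quadratic perturbations, we prove that every $\rho$ is admissible.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $W$ be an $n$-dimensional Brownian motion and let $M$ be the continuous martingale given by
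\begin{equation}\label{sde}
M_t=\int_0^t\sigma(s,M_{[0,s]})\,dW_s .
\end{equation}
Here $M_{[0,s]}$ is the path stopped at $s$, and the volatility $\sigma$ is bounded, uniformly elliptic and Lipschitz for the supremum norm. With $A:=\tr[M,M]$ and $m:=\sigma/|\sigma|$, consider the one-dimensional backward stochastic differential equation (BSDE)
\begin{equation}\label{bsde}
Y_t=\xi(M_{[0,T]})+\int_t^Tf(s,M_{[0,s]},Y_s,Z_sm_s)\,dA_s-\int_t^TZ_s\,dM_s .
\end{equation}
The terminal condition $\xi$ and the driver $f$ are Lipschitz in the path, and $f$ is Lipschitz in $y$. On the ball $|z|\le r$, the driver is Lipschitz in $z$ with constant $\rho(r)$. We determine how fast $\rho$ may grow if \eqref{bsde} is always to have a solution with bounded $Z$.

Lipschitz drivers were treated by Pardoux and Peng (1990, \cite{PP}) for Brownian motion and by El Karoui and Huang (1997, \cite{EH}) for general martingales. For quadratic drivers, which correspond to linear $\rho$, the analogous results are due to Kobylanski (2000, \cite{Ko}) and Morlais (2009, \cite{Mo}). Beyond quadratic growth, Delbaen et al.\ (2011, \cite{DHB}) showed that a bounded terminal condition may admit no bounded solution, or infinitely many. One therefore asks for regular data and looks for a solution with a bound on $Z$.

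When the volatility is deterministic, such solutions were found by Richou (2012, \cite{Ri}) for polynomial growth, by Cheridito and Stadje (2012, \cite{CS}) for convex drivers, and by Cheridito and Nam (2014, \cite{CN}) for arbitrary $\rho$. When the volatility depends on the state, bounds on $Z$ are known for quadratic drivers: see \cite{Ri} and Briand and Richou (2018, \cite{BR}). Their proofs use BMO estimates. Geiss et al.\ (2025, \cite[Section 1]{GLRS}), who study path-dependent equations, note that these tools are missing for superquadratic drivers and that they know of no result for such drivers without a deterministic volatility.

Our starting point is Nam (2016, \cite{Nam}). Theorem 5.8 of that paper asserts that \eqref{bsde} has a unique solution with bounded $Z$ for every $\rho$. It is stated for every continuous martingale with bounded quadratic variation, invertible $m$ and the representation property. The proof shifts the path of $M$ while keeping $A$, $m$ and the later increments of $M$ fixed. This is not justified when the volatility depends on the past, and we show below that the assertion is false. Two questions therefore remain.
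\begin{itemize}
\item Which growth in $z$ is admissible when the volatility depends on the path?
\item For which drivers is arbitrary growth still admissible?
\end{itemize}

Our answer to the first question, for $\rho(r)/(1+r)$ nondecreasing, is the condition
\begin{equation}\label{nagumo}
\int_0^\infty\frac{dr}{\rho(r)}=\infty .
\end{equation}
It allows drivers of order $|z|^2\log|z|\log\log|z|$ and excludes the order $|z|^2(\log|z|)^{1+\veps}$. Theorem \ref{thm:main} shows that \eqref{nagumo} is sufficient, for every time horizon. The Lipschitz constant of $f$ in the path, which is uniform in \cite{Nam}, may grow like $|z|^q$ for any $q<3$. Theorem \ref{thm:counter} shows that \eqref{nagumo} is necessary. If it fails, there is an equation which satisfies all hypotheses of \cite[Theorem 5.8]{Nam} and has no solution, whether or not $Z$ is required to be bounded. As for the second question, Theorem \ref{thm:main} allows arbitrary $\rho$ when $f$ is the sum of a quadratic driver and a convex or concave one.

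Neither the Lipschitz continuity nor the ellipticity of $\sigma$ can be dropped from the sufficiency of \eqref{nagumo}: see Section \ref{sec:hyp}. We do not determine the threshold for degenerate volatility, and we do not consider systems.

The proof of sufficiency works scale by scale. Write $\rho(r)=(1+r)\kappa(r)$, and let $\omega(\Lambda)$ measure how far the value functional is from being $\Lambda$-Lipschitz in the path. We show that, until $\omega$ vanishes, replacing $\Lambda$ by a fixed power $\Lambda^P$ lowers $\omega$ by a constant times $\log\Lambda/\kappa(\Lambda^{P+1})$. The sum of these decrements behaves like the integral in \eqref{nagumo}. The counterexample reverses this count. It passes an oscillation of $Y$ from each scale to the next through the volatility, and loses an amount of the same order at each step.

Several tools are borrowed. We reduce the problem to a chain of parabolic equations as in Hu and Ma (2004, \cite{HM}) and \cite{BR}. Doubling of variables and the treatment of convex drivers follow Ishii and Lions (1990, \cite{IL}) and the weak Bernstein method of Barles (1991, \cite{Ba}). Exponential test functions are standard for quadratic equations, as in \cite{Ko}. Our substitute for the supremum norm is in the spirit of Acciaio et al.\ (2013, \cite{ABPST}) and Zhou (2023, \cite{Zh}). Finally, \eqref{nagumo} has the form of the condition of Nagumo (1937, \cite{Na}) for boundary value problems, and our counterexample uses the boundary layer known from gradient blow-up: see Fila and Lieberman (1994, \cite{FL}). Equation \eqref{bsde} has no boundary. In the counterexample, the running minimum of $M$ plays the role of one.

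Section \ref{sec:pre} lists the assumptions. Section \ref{sec:disc} introduces a discretized equation, and Section \ref{sec:max} proves a maximum principle for pairs of paths. Section \ref{sec:main} contains the estimate of $Z$, the existence theorem and the counterexamples.

\section{Preliminaries}\label{sec:pre}

{\noindent\bf Matrices and paths}

\smallskip
For a matrix $X$ we write $X^*$ for its transpose and $|X|^2:=\tr(XX^*)$. Gradients and the variables $z,p$ are row vectors. Let $D$ be the space of c\`adl\`ag paths $\gamma:[0,T]\to\bbR^n$, with the $\sigma$-algebra generated by the coordinates. We put $\norm\gamma:=\sup_t|\gamma_t|$ and $\gamma_{[0,t]}:=\gamma_{\cdot\wedge t}$. All coefficients are jointly measurable, and $L\ge1$ is a constant.

\bigskip
{\noindent\bf The driving martingale}

\smallskip
We work in the augmented filtration of $W$. The assumption on $\sigma:[0,T]\times D\to\bbR^{n\times n}$ is
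\begin{itemize}
\item[(Vol)] $|\sigma|\le L$, \ $|\sigma^{-1}|\le L$, \ and \ $|\sigma(t,\gamma)-\sigma(t,\gamma')|\le L\norm{\gamma-\gamma'}$.
\end{itemize}
Then \eqref{sde} has a unique strong solution. It generates the same filtration as $W$ and has the representation property. Moreover $dA=|\sigma|^2dt$ and $d[M,M]=mm^*dA$.

\bigskip
{\noindent\bf The data}

\smallskip
A \emph{growth function} is a function of the form
\[
\rho(r)=(1+r)\kappa(r),\qquad \kappa:[0,\infty)\to[1,\infty)\text{ nondecreasing}.
\]
Every nondecreasing function is bounded above by a growth function. For $\xi:D\to\bbR$ and $f:[0,T]\times D\times\bbR\times\bbR^{1\times n}\to\bbR$ we use the following conditions.
\begin{itemize}
\item[(Lip)] $|\xi(\gamma)-\xi(\gamma')|\le L\norm{\gamma-\gamma'}$.
\item[(Loc$_{\rho,q}$)] $|f(t,\gamma,y,0)|\le L$ and, with $r:=|z|\vee|z'|$,
\[
|f(t,\gamma,y,z)-f(t,\gamma',y',z')|\le L(1+r)^q\norm{\gamma-\gamma'}+L|y-y'|+\rho(r)|z-z'| .
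\]
\end{itemize}

\bigskip
{\noindent\bf BSDE and its solution}

\smallskip
A \emph{solution} of \eqref{bsde} consists of a continuous adapted process $Y$ and a predictable process $Z$ such that $\bbE\int_0^T(|Y|^2+|Zm|^2)\,dA<\infty$, the integral of the driver converges absolutely a.s., and \eqref{bsde} holds.

For globally Lipschitz drivers we use existence, uniqueness, $L^2$-stability and comparison as in El Karoui et al.\ (1997, \cite[Section 2]{EPQ}). Comparison applies also to subsolutions and supersolutions, between stopping times, and on events known at the initial time.

The \emph{Hamiltonian} of \eqref{bsde} is
\[
H(t,\gamma,y,p):=\alpha(t,\gamma)\,f\big(t,\gamma,y,p\,m(t,\gamma)\big),\qquad \alpha:=|\sigma|^2,\quad m:=\sigma/|\sigma| .
\]
Under (Vol), the functions $\alpha$, $1/\alpha$ and $m$ are bounded and Lipschitz in $\gamma$, and $|m|=1$. Hence (Loc$_{\rho,q}$) gives, with $\mu:=L^3$, $r:=|p|\vee|p'|$ and $C$ depending only on $L$,
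\begin{align}
|H(t,\gamma,y,p)|&\le C\big(1+|p|\rho(|p|)\big),\label{H1}\\
|H(t,\gamma,y,p)-H(t,\gamma',y',p')|&\le C\big((1+r)^q+r\rho(r)\big)\norm{\gamma-\gamma'}+\mu|y-y'|+C\rho(r)|p-p'| .\label{H2}
\end{align}

\section{Properties of the Discretized Equation}\label{sec:disc}

In this section and the next, we assume (Vol), (Lip) and (Loc$_{\rho,q}$) for a growth function $\rho$ and some $q\in[2,3)$. Constants $C,C_0,C_1$ depend only on $L,T,n,q$ and $\rho$.

A \emph{grid} $\pi$ consists of times $0=t_0<\dots<t_N=T$ and sampling times $s_i\in[t_i,t_{i+1}]$. We identify $\gamma=(\gamma_0,\dots,\gamma_N)\in(\bbR^n)^{N+1}$ with the path equal to $\gamma_l$ on $[t_l,t_{l+1})$ and to $\gamma_N$ at $T$. Put
\[
E_t:=\{\gamma:\ \gamma_l=\gamma_N\text{ whenever }t_l>t\},\qquad E:=\{(t,\gamma):\ t\in[0,T],\ \gamma\in E_t\}.
\]
The linear spaces $E_t$ increase with $t$, and $E$ is closed. For $t\in[t_i,t_{i+1})$, an element of $E_t$ consists of the \emph{frozen values} $\gamma_0,\dots,\gamma_i$ and the \emph{current value} $x:=\gamma_{i+1}=\dots=\gamma_N$. The symbol $\nabla$ always refers to $x$, and $\partial_t$ is the right derivative. For such $t$ we set
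\[
\sigma^\pi(t,\gamma):=\sigma(s_i,\gamma_{[0,t_i]}),\qquad H^\pi(t,\gamma,y,p):=H(s_i,\gamma_{[0,t_i]},y,p),
\]
and we use the superscript $\pi$ in the same way for other coefficients. These functions do not depend on $x$. The discretized equation is
\begin{equation}\label{pde}
\partial_tu+\tfrac12\tr\big(\sigma^\pi\sigma^{\pi*}\nabla^2u\big)+H^\pi(t,\gamma,u,\nabla u)=0,\qquad u(T,\gamma)=\xi(\gamma).
\end{equation}

\begin{lemma}\label{lem:u}
Equation \eqref{pde} has a solution $u$ that is continuous on $E$ and of class $C^{1,2}$ in $(t,x)$ on each $[t_i,t_{i+1})\times\bbR^n$. It is Lipschitz in $\gamma$, uniformly in $t$, with a constant that may depend on $\pi$.
\end{lemma}

\begin{proof}
We use backward induction. Suppose that $u(t_{i+1},\cdot)$ is $\ell$-Lipschitz. For given frozen values, \eqref{pde} on $[t_i,t_{i+1}]$ is a nondegenerate semilinear heat equation whose coefficients do not depend on $(t,x)$. Replace $p$ in $H^\pi$ by its projection on the ball of radius $\ell e^{\mu T}$. The nonlinearity becomes bounded and Lipschitz, so there is a solution, which is classical by interior parabolic regularity \cite{LSU}. Comparing it with its translates in $x$ gives $|\nabla u|\le\ell e^{\mu T}$. Thus the projection is inactive. The truncated coefficients and the terminal value are Lipschitz in the frozen values. By the stability of Lipschitz BSDEs, so is $u$.
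\end{proof}

We need a smooth substitute for the supremum norm. For $\veps\ge0$ let
\[
\Gamma_\veps(\gamma):=s+\frac{|\gamma_N|^2}{s},\quad\text{where } s:=\veps\vee\norm\gamma ,
\]
and write $\Gamma:=\Gamma_0$, with $\Gamma(0):=0$. Then $\Gamma_\veps$ is continuous and $s\le\Gamma_\veps\le2s$. Let $\gamma\in E_t$ with $t<T$, and let $s_*$ be the maximum of $\veps$ and the norms of the frozen values. Then
\begin{equation}\label{gauge}
\Gamma_\veps(\gamma)=\inf_{s>s_*}\Big(s+\frac{|x|^2}{s}\Big).
\end{equation}
For $\veps>0$, this is a $C^{1,1}$ function of $x$ with $|\nabla\Gamma_\veps|\le2$ and $\nabla^2\Gamma_\veps\le(2/\veps)I$.

\begin{lemma}\label{lem:barrier}
Let $(\bar t,\bar\gamma)\in E$, $t'\in[\bar t,T]$, $\Lambda\ge1$, $\veps\in(0,1]$ and $v\in\bbR$. Suppose that $u(t',\gamma)\le v+\Lambda\norm{\gamma-\bar\gamma}$ for all $\gamma\in E_{t'}$. Then, for $t\in[\bar t,t']$ and $\gamma\in E_t$,
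\[
u(t,\gamma)\le v+2\Lambda\big(\veps\vee\norm{\gamma-\bar\gamma}\big)+C\Lambda\big(\veps^{-1}+\rho(2\Lambda)\big)(t'-t).
\]
The same statement holds for $-u$.
\end{lemma}

\begin{proof}
By \eqref{H1}, the function $v+\Lambda\Gamma_\veps(\gamma-\bar\gamma)+C\Lambda(\veps^{-1}+\rho(2\Lambda))(t'-t)$ is a supersolution of \eqref{pde} for a suitable $C$. It dominates $u$ at time $t'$. Both functions have bounded gradients, and It\^o's formula holds for $C^{1,1}$ functions of a nondegenerate diffusion. So the Lipschitz comparison theorem applies on each grid interval in turn. The proof for $-u$ is the same.
\end{proof}

The choice $t'=T$, $v=\pm\xi(\bar\gamma)$, $\Lambda=L$ and $\veps=1$ gives
\begin{equation}\label{C0}
|u(t,\gamma)-\xi(\gamma)|\le C_0\qquad\text{on }E .
\end{equation}

\section{A Maximum Principle for Pairs of Paths}\label{sec:max}

Let $a>0$ be a parameter, to be chosen in Section \ref{sec:apriori}. For $\Lambda\ge L$ define
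\begin{equation}\label{omega}
\omega(\Lambda):=\sup_{t\in[0,T],\ \gamma,\gamma'\in E_t}e^{\mu t}\Big[u(t,\gamma)-u(t,\gamma')-\Lambda e^{a(T-t)}\Gamma(\gamma-\gamma')\Big].
\end{equation}
The function $\omega$ is nonincreasing, and $0\le\omega\le2C_0e^{\mu T}$ by \eqref{C0}. If $\omega(\Lambda)=0$, then $|\nabla u|\le2\Lambda e^{aT}$. The next lemma describes what happens otherwise. The constants in this section do not depend on $\pi,a,\Lambda,k$ or $\veps$.

\begin{lemma}\label{lem:max}
Let $\Lambda\ge4(L+C_0)$, $k\ge1$ and $0<\veps\le1/(2k)$. Suppose that $\omega(\Lambda)>0$. Then there are $(\bar t,\bar\gamma)\in E$, a point $(t,\gamma)$ with $t<T$ in the set
\[
Q:=\{(t,\gamma)\in E:\ \bar t\le t\le\bar t+\veps^2,\ \norm{\gamma-\bar\gamma}\le\veps\},
\]
and $\gamma'\in E_t\setminus\{\gamma\}$ with the following properties. Put
\begin{gather*}
y:=u(t,\gamma),\qquad y':=u(t,\gamma'),\qquad p:=\nabla u(t,\gamma),\qquad p':=\nabla u(t,\gamma'),\\
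\lambda:=\Lambda e^{a(T-t)},\qquad G:=\lambda\Gamma(\gamma-\gamma'),\qquad \theta:=\veps^2\exp\big(k(y-\textstyle\max_Qu)\big),\\
J[f]:=\frac{(1+k\theta G)\,H^\pi(t,\gamma,y,p)-H^\pi(t,\gamma',y,p')}{G}.
\end{gather*}
Then
\begin{itemize}
\item[\rm(i)] $y-y'\ge e^{-\mu t}\omega(\Lambda)+G/2$, \ $G\le4C_0$, \ and \ $\veps^2e^{-k(2C_0+L)}\le\theta\le\veps^2$;
\item[\rm(ii)] $|p'|\le2\lambda$ \ and \ $|(1+k\theta G)p-p'|\le2\sqrt\theta\,G$;
\item[\rm(iii)] $\displaystyle\frac a2+\frac{k^2\theta}{4L^2}|p|^2\le C+J[f]$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $(\bar t,\bar\gamma,\bar\gamma')$ attaining the supremum in \eqref{omega} up to an error $\delta<\omega(\Lambda)/2$. Let $\bar x:=\bar\gamma_N$. For the moment, regard $y,y',\lambda,G,\theta$ as functions of $(t,\gamma)\in Q$ and $\gamma'\in E_t$, and set
\[
w:=1+|x-\bar x|^2+(t-\bar t)-\theta,\qquad \Phi:=e^{\mu t}\,(y-y'-Gw).
\]
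By \eqref{C0}, the oscillation of $u$ on $Q$ is at most $2C_0+L$. This gives the bounds for $\theta$ in (i), and $w\ge3/4$.

Since $u$ is Lipschitz in $\gamma$, the distance $\norm{\bar\gamma-\bar\gamma'}$ has a positive lower bound that does not depend on $\delta$. The same is then true of $G\theta$ at $(\bar t,\bar\gamma,\bar\gamma')$. At this point $\Phi\ge\omega(\Lambda)-\delta+G\theta$. We may therefore choose $\delta$ so that $\sup\Phi>\omega(\Lambda)$.

By \eqref{C0} and $\Lambda\ge4L$, we have $y-y'-Gw\le2C_0-G/2$. As $Q$ is compact, $\Phi$ attains its maximum. From now on $(t,\gamma,\gamma')$ is a maximum point. There $\Phi>\omega(\Lambda)>0$, which gives (i) and $\gamma\ne\gamma'$. Also $t<T$, because $\Phi\le0$ at time $T$. Finally, the definition of $\omega(\Lambda)$ forces $w<1$, that is,
\begin{equation}\label{inside}
|x-\bar x|^2+(t-\bar t)<\theta\le\veps^2 .
\end{equation}
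Hence we may vary the current values $x,x'$ and increase $t$ slightly, keeping the frozen values fixed.

Let $s:=\norm{\gamma-\gamma'}$ at the maximum point. By \eqref{gauge}, the smooth function $s+|x-x'|^2/s$ touches $\Gamma(\gamma-\gamma')$ from above. We substitute it for $\Gamma(\gamma-\gamma')$ in $\Phi$, which preserves the maximum. The first order conditions are
\[
p'=\frac{2\lambda w}{s}(x-x')^*,\qquad p=p'+G\nabla w,\qquad\text{where }\nabla w=2(x-\bar x)^*-k\theta p .
\]
Together with \eqref{inside} they give (ii).

Write $\sigma:=\sigma^\pi(t,\gamma)$ and $\sigma':=\sigma^\pi(t,\gamma')$, with columns $\sigma_l$ and $\sigma_l'$. At the maximum point $\scL\Phi\le0$, where
\[
\scL:=\partial_t+\frac12\sum_{l=1}^n\big(\sigma_l\cdot\nabla_x+\sigma_l'\cdot\nabla_{x'}\big)^2 .
\]
By \eqref{pde}, this inequality reads
\begin{multline}\label{second}
\mu(y-y'-Gw)-H^\pi(t,\gamma,y,p)+H^\pi(t,\gamma',y',p')+aGw\\
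\le\frac{\lambda w}{s}|\sigma-\sigma'|^2+\frac{2\lambda}{s}(x-x')^*(\sigma-\sigma')(\nabla w\,\sigma)^*+G\,\scL w,
\end{multline}
and
\[
\scL w=1+|\sigma|^2+k\theta H^\pi(t,\gamma,y,p)-\tfrac12k^2\theta|p\sigma|^2 .
\]
Since $y>y'$, we have $H^\pi(t,\gamma',y',p')\ge H^\pi(t,\gamma',y,p')-\mu(y-y')$. Since $|\sigma-\sigma'|\le Ls$ and $\lambda s\le G$, the first two terms on the right of \eqref{second} are at most $CG(1+k\theta|p|)$. Dividing by $G$ and using $|p\sigma|\ge|p|/L$, we obtain
\[
\frac{3a}{4}+\frac{k^2\theta}{2L^2}|p|^2\le C(1+k\theta|p|)+J[f].
\]
Young's inequality and $\theta\le1$ now give (iii).
\end{proof}

We keep the points and numbers provided by Lemma \ref{lem:max}. For any driver $\varphi$, define $J[\varphi]$ by the same formula, using the Hamiltonian of $\varphi$. Then $J$ is linear in $\varphi$. We bound it in two situations.

\begin{lemma}\label{lem:growth}
Let $\varphi$ satisfy {\rm(Loc$_{\tilde\rho,q}$)} for a growth function $\tilde\rho(r)=(1+r)\tilde\kappa(r)$. There is $C_1\ge1$ such that, if $k\ge C_1\tilde\kappa(3\lambda)$ and $\theta\ge\Lambda^{q-3}$, then
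\[
J[\varphi]\le C+\frac{k^2\theta}{4L^2}|p|^2 .
\]
\end{lemma}

\begin{proof}
Let $r:=|p|\vee|p'|$ and $\kappa_*:=\tilde\kappa(3\lambda)\le k$. From (i), (ii) and $k^2\theta\le1/4$ we get
\[
r\le3\lambda,\qquad 1+r\le C(1+|p|),\qquad |p-p'|\le G\big(2\sqrt\theta+k\theta|p|\big),\qquad \norm{\gamma-\gamma'}\le G/\lambda .
\]
Moreover $1/\lambda\le\theta$ and $(1+r)^q/\lambda\le4(1+r)^2\lambda^{q-3}\le4(1+r)^2\theta$. Hence \eqref{H1} and \eqref{H2} give
\[
J[\varphi]\le C\kappa_*k\theta(1+|p|)^2+C\kappa_*\sqrt\theta\,(1+|p|).
\]
The last term is at most $C+C\kappa_*^2\theta(1+|p|)^2$, and $\kappa_*k\theta\le1$. So $J[\varphi]\le C+C\kappa_*k\theta|p|^2$, and the claim follows for large $C_1$.
\end{proof}

\begin{lemma}\label{lem:convex}
Let $\varphi$ be convex in $z$ and satisfy {\rm(Loc$_{\rho,1}$)}. For every $c>0$ there is a constant $C_c$ such that $J[\varphi]\le C_c$ whenever $\theta\ge c$ and $\Lambda\ge C_c$.
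\end{lemma}

\begin{proof}
Let $\alpha,m$ and $\alpha',m'$ be the values of $\alpha^\pi,m^\pi$ at $(t,\gamma)$ and $(t,\gamma')$. Put $\nu:=k\theta G$, so that $cG\le\nu\le G$. We have $|\alpha'/\alpha-1|\le CG/\lambda\le\nu/2$ if $\Lambda$ is large. Thus $\beta:=1+\nu-\alpha'/\alpha$ lies in $[\nu/2,3\nu/2]$. Define $\zeta$ by
\[
(1+\nu)\,pm=\frac{\alpha'}{\alpha}\,p'm'+\beta\zeta .
\]
By (ii), $\beta|\zeta|\le G+C\lambda\norm{\gamma-\gamma'}\le CG$. Hence $|\zeta|\le C/c$. Convexity gives
\[
(1+\nu)\,\alpha\,\varphi^\pi(t,\gamma,y,pm)\le\alpha'\varphi^\pi(t,\gamma,y,p'm')+\alpha\beta\,\varphi^\pi(t,\gamma,y,\zeta).
\]
The last term is at most $C_cG$. Replacing $\gamma$ by $\gamma'$ in the first term on the right costs at most $C(1+2\lambda)\norm{\gamma-\gamma'}\le CG$.
\end{proof}

\section{BSDE with Locally Lipschitz Driver}\label{sec:main}

We consider two classes of drivers.
\begin{itemize}
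\item[(N)] $f$ satisfies (Loc$_{\rho,q}$) for some $q<3$ and a growth function $\rho$ with $\int_0^\infty dr/\rho(r)=\infty$.
\item[(C)] $f=f_1+f_2$. The driver $f_1$ satisfies (Loc$_{\rho,1}$) for an arbitrary growth function $\rho$, and either $f_1$ or $-f_1$ is convex in $z$. The driver $f_2$ satisfies (Loc$_{\tilde\rho,q}$) for some $q<3$ and $\tilde\rho(r)=L(1+r)$.
\end{itemize}
After enlarging $L$ and $q$, and also $\rho$ in case (C), the assumptions of Sections \ref{sec:disc} and \ref{sec:max} hold.

\subsection{A priori estimate of $Z$}\label{sec:apriori}

\begin{proposition}\label{prop:grad}
Assume {\rm(Vol)}, {\rm(Lip)} and either {\rm(N)} or {\rm(C)}. There is a constant $R$, depending only on $L,T,n,q$ and $\rho$, such that $|\nabla u|\le R$ for every grid $\pi$.
\end{proposition}

\begin{proof}
It suffices to find $a$ and $\Lambda$, independent of $\pi$, with $\omega(\Lambda)=0$.

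\smallskip
\emph{Case {\rm(C)}.} Replacing $u$ by $-u$ if necessary, we may assume that $f_1$ is convex. Take $k:=C_1L$ and $\veps:=1/(2k)$. If $\omega(\Lambda)>0$, Lemma \ref{lem:max} applies with $\theta\ge c:=\veps^2e^{-k(2C_0+L)}$. For large $\Lambda$, we can apply Lemma \ref{lem:convex} to $f_1$ and Lemma \ref{lem:growth} to $f_2$. Then Lemma \ref{lem:max}(iii) bounds $a$ by a constant that does not depend on $a$. For any larger $a$ we must have $\omega(\Lambda)=0$.

\smallskip
\emph{Case {\rm(N)}.} Fix $a$ so large that Lemma \ref{lem:max}(iii) contradicts the conclusion of Lemma \ref{lem:growth} for $\varphi=f$. From here on, constants may depend on this $a$. Let $P:=6/(3-q)\ge6$. We claim that there is $\Lambda_0>1$, independent of $\pi$, such that for $\Lambda\ge\Lambda_0$,
\begin{equation}\label{step}
\kappa(\Lambda^{P+1})\le\sqrt\Lambda\ \text{ and }\ \omega(\Lambda^P)>0
\quad\Longrightarrow\quad
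\omega(\Lambda)-\omega(\Lambda^P)\ge\frac{\log\Lambda}{C_1\kappa(\Lambda^{P+1})}.
\end{equation}

To prove this, apply Lemma \ref{lem:max} with $\Lambda^P$ in place of $\Lambda$ and with
\[
k:=C_1\kappa(\Lambda^{P+1}),\qquad\veps:=\Lambda^{-2}.
\]
For large $\Lambda$ we have $\veps\le1/(2k)$ and $3\lambda\le\Lambda^{P+1}$. By the choice of $a$, the hypothesis on $\theta$ in Lemma \ref{lem:growth} must fail. Thus $\theta<\Lambda^{P(q-3)}=\Lambda^{-6}$, which means
\begin{equation}\label{low}
\max_Qu-y>\frac{2\log\Lambda}{k}.
\end{equation}

We now bound the left side from above, using the coarser scale $\Lambda$. Put $t':=(\bar t+\veps^2)\wedge T$, $\hat\Lambda:=2e^{aT}\Lambda$ and
\[
v:=\inf_{\eta\in E_{t'}}\big\{u(t',\eta)+\hat\Lambda\norm{\eta-\bar\gamma}\big\}.
\]
The definition of $\omega(\Lambda)$ and the triangle inequality show that $v$ is finite and that
\[
v-\hat\Lambda\norm{\eta-\bar\gamma}\le u(t',\eta)\le v+e^{-\mu t'}\omega(\Lambda)+\hat\Lambda\norm{\eta-\bar\gamma},\qquad\eta\in E_{t'} .
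\]
Since $\rho(2\hat\Lambda)\le C\Lambda^{3/2}\le C/\veps$, Lemma \ref{lem:barrier} gives
\[
\max_Qu\le v+e^{-\mu t'}\omega(\Lambda)+\frac C\Lambda,\qquad y'\ge v-2\hat\Lambda\norm{\gamma-\gamma'}-\frac C\Lambda .
\]
For large $\Lambda$ we have $G/2\ge2\hat\Lambda\norm{\gamma-\gamma'}$. As $t\le t'$, Lemma \ref{lem:max}(i) yields $y\ge v+e^{-\mu t'}\omega(\Lambda^P)-C/\Lambda$. Therefore
\[
\max_Qu-y\le\omega(\Lambda)-\omega(\Lambda^P)+\frac C\Lambda .
\]
Because $k\le C_1\sqrt\Lambda$, we have $C/\Lambda\le(\log\Lambda)/k$ for large $\Lambda$. Comparison with \eqref{low} proves \eqref{step}.

Let $\Lambda_{j+1}:=\Lambda_j^P$. Since $\kappa$ is nondecreasing,
\[
\int_{\Lambda_j^{P+1}}^{\Lambda_{j+1}^{P+1}}\frac{dr}{\rho(r)}\le(P^2-1)\frac{\log\Lambda_j}{\kappa(\Lambda_j^{P+1})}.
\]
So the series $\sum_j\log\Lambda_j/\kappa(\Lambda_j^{P+1})$ diverges. The terms with $\kappa(\Lambda_j^{P+1})>\sqrt{\Lambda_j}$ have a finite sum, so the series still diverges without them. Choose $j_*$ such that the remaining terms with $j<j_*$ sum to more than $2C_0C_1e^{\mu T}$. If $\omega(\Lambda_{j_*})$ were positive, \eqref{step} would give $\omega(\Lambda_0)>2C_0e^{\mu T}$, which is impossible. Hence $\omega(\Lambda_{j_*})=0$, and $j_*$ does not depend on $\pi$.
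\end{proof}

\subsection{Existence and uniqueness}

\begin{theorem}\label{thm:main}
Assume {\rm(Vol)}, {\rm(Lip)} and either {\rm(N)} or {\rm(C)}. Then \eqref{bsde} has a unique solution $(Y,Z)$ such that $Z$ is bounded. Moreover $|Z|\le R$ holds $dt\otimes d\bbP$-a.e., where $R$ depends only on $L,T,n,q$ and $\rho$.
\end{theorem}

\begin{proof}
Let $R$ be given by Proposition \ref{prop:grad}, let $\Pi$ be the projection on the ball of radius $R$, and put
\[
F(t,\gamma,y,v):=H\big(t,\gamma,y,\Pi(v\sigma^{-1}(t,\gamma))\big).
\]
This function is bounded and globally Lipschitz in $(\gamma,y,v)$. For the variable $\gamma$, this follows from \eqref{H2} and the inequality $|\Pi p-\Pi p'|\le2R|p-p'|/|p|$. Let $(Y,V)$ solve
\[
Y_t=\xi(M_{[0,T]})+\int_t^TF(s,M_{[0,s]},Y_s,V_s)\,ds-\int_t^TV_s\,dW_s ,
\]
and put $Z_s:=V_s\,\sigma^{-1}(s,M_{[0,s]})$. Once we know that $|Z|\le R$, the pair $(Y,Z)$ solves \eqref{bsde}.

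The process $\Theta_s:=\big(\sigma(s,M_{[0,s]}),\,Y_s,\,V_s,\,F(s,M_{[0,s]},Y_s,V_s)\big)$ is square integrable. Take partitions whose mesh tends to $0$. We can choose the sampling times so that
\begin{equation}\label{sample}
\sum_i\bbE\int_{t_i}^{t_{i+1}}|\Theta_s-\Theta_{s_i}|^2ds\longrightarrow0 .
\end{equation}
Indeed, the average of this sum over all choices of the $s_i$ is twice the squared $L^2$-distance between $\Theta$ and its piecewise time average, and this distance tends to $0$.

Define the Euler scheme by $M^\pi_0:=0$ and
\[
M^\pi_t:=M^\pi_{t_i}+\sigma(s_i,\bar M^\pi_{[0,t_i]})(W_t-W_{t_i}),\qquad t\in[t_i,t_{i+1}],
\]
where $\bar M^\pi$ is the step path with values $M^\pi_{t_l}$. Evaluate $Y^\pi:=u$, $Z^\pi:=\nabla u$ and $\sigma^\pi$ at the point $(t,(M^\pi_{t\wedge t_l})_{l\le N})\in E$. By It\^o's formula and $|Z^\pi|\le R$, the pair $(Y^\pi,Z^\pi\sigma^\pi)$ solves the Brownian BSDE with terminal value $\xi(\bar M^\pi)$ and driver $F(s_i,\bar M^\pi_{[0,t_i]},y,v)$ on $[t_i,t_{i+1})$.

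By \eqref{sample}, the continuity of $M$ and Gronwall's lemma, $\bbE\norm{\bar M^\pi-M}^2\to0$ and $\sigma^\pi\to\sigma(\cdot,M_{[0,\cdot]})$ in $L^2(dt\otimes d\bbP)$. By \eqref{sample} again, the difference of the two drivers, evaluated at $(Y,V)$, tends to $0$ in $L^2(dt\otimes d\bbP)$. Stability gives $Z^\pi\sigma^\pi\to V$ in the same space. Along a subsequence $Z^\pi\to Z$ a.e., so $|Z|\le R$.

Two solutions with bounded $Z$ solve the same BSDE with a truncated, Lipschitz driver. Hence they coincide.
\end{proof}

\begin{remark}
(a) If $\xi$ is bounded, the bound on $f(t,\gamma,y,0)$ is needed only for $y=0$. Indeed, truncating $y$ in the driver restores the bound for all $y$ and preserves the other assumptions. Comparison then bounds $Y$ independently of the truncation level.

(b) About $\alpha$ and $m$, we used only that $\alpha,1/\alpha,m$ are bounded and Lipschitz in the path, with $\alpha>0$ and $|m|\le1$. Taking $\alpha=1$ and $m=\sigma/L$ shows that Theorem \ref{thm:main} also holds for the usual forward--backward form, in which the driver term is $f(s,M_{[0,s]},Y_s,Z_s\sigma_s)\,ds$.

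(c) Uniqueness does not extend to all solutions with bounded $Y$, even for $M=W$: see \cite[Theorem 3.3]{DHB}.
\end{remark}

\subsection{Nonexistence when the integral converges}\label{sec:counter}

\begin{theorem}\label{thm:counter}
Let $\rho$ be a growth function with $\int_0^\infty dr/\rho(r)<\infty$, let $n=1$, and let $T,\delta>0$. There are a volatility satisfying {\rm(Vol)}, a Lipschitz terminal condition with $|\xi|\le1$, and a driver $f=f(t,z)$ with
\[
f(t,0)=0,\qquad|f(t,z)-f(t,z')|\le\rho(|z|\vee|z'|)\,|z-z'|,
\]
such that \eqref{bsde} has no solution. One can arrange that $|\sigma-1|\le\delta$ and $\bbP(M=W)\ge1-\delta$.
\end{theorem}

The construction uses time intervals that accumulate at $0$. On each interval, a very small change of the volatility decides whether the initial value of $Y$ is close to $1$ or to $-1$. This change is determined by the minimum of $M$ on the preceding, much shorter interval.

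\begin{proof}
\emph{Step 1: scales.} Let $r_{j+1}:=r_j^{3/2}$ for $j\ge0$, and put
\[
T_j:=\sum_{i\ge j}r_i^{-4},\qquad I_j:=(T_{j+1},T_j],\qquad b_j:=r_j^{-13},\qquad
\ell_j:=\sum_{i<j}\Big(\frac5{r_i}+\frac{130\log r_i}{\kappa(r_i)}\Big).
\]
We have $\log r_i/\kappa(r_i)\le3\int_{r_i^{2/3}}^{r_i}dr/(r\kappa(r))$, and these ranges of integration do not overlap. So we can choose $r_0\ge400$ such that $T_0\le T$ and $\ell_j\le1/2$ for all $j$. Define
\[
\eta_j(\gamma):=b_j\wedge\Big(2b_j+\inf_{T_{j+1}\le t\le T_j}(\gamma_t-\gamma_{T_{j+1}})\Big)^+,\qquad\xi:=\frac{2\eta_0}{b_0}-1 .
\]
Each $\eta_j$ is $2$-Lipschitz. It equals $b_j$ if the infimum is at least $-b_j$, and it equals $0$ if the infimum is at most $-2b_j$.

\smallskip
\emph{Step 2: the coefficients.} Fix $j$ and write $r:=r_j$, $p:=r^{12}$ and $\bar p:=2r^{13}$. Let
\[
g(z):=\frac{\kappa(r)}4\,z\,\min\big\{(z-r)^+,\,|z-p|\big\}\quad\text{for }z\le\bar p,\qquad g(z):=g(\bar p)\quad\text{for }z\ge\bar p .
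\]
Take a smooth $\chi:\bbR\to[0,1/10]$ supported in $[1/2,3/2]$, with $\chi(1)=1/10$ and $|\chi'|\le1/4$. Let $h(z):=p^2\chi(z/p)$. The functions $g,h$ are nonnegative, bounded and Lipschitz, and they vanish at $0$. Moreover
\begin{equation}\label{gh}
g(p)=0,\qquad h(p)=p^2/10,\qquad|g'(z)|+|h'(z)|\le|z|\,\kappa(|z|)\quad\text{a.e.}
\end{equation}

Define a concave $C^{1,1}$ function $U$ as follows. For $x\le0$ let $U'=\bar p$. For $x\ge0$ let $U''=-2(g(U')+r^3)$ until $U'$ reaches $0$, and let $U$ be constant from then on. Normalize it by $\max U=0$. Then $\frac12U''+g(U')\ge-r^3$ a.e., $U(-b_j)\le-2$, and
\begin{equation}\label{height}
-U(0)=\int_0^{\bar p}\frac{z\,dz}{2(g(z)+r^3)}\le\frac2r+\frac{130\log r}{\kappa(r)} .
\end{equation}
To verify \eqref{height}, note that the sets $\{z\le2r\}$ and $\{|z-p|\le1/p\}$ contribute at most $1/r$ each. Elsewhere the integrand is at most $\frac2{\kappa(r)}\big(\frac1{z-r}+\frac1{|z-p|}\big)$. The two fractions in the bracket have integrals at most $13\log r$ and $52\log r$.

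Let $e_j:I_j\to\{-1,1\}$ be a step function, and put
\begin{gather*}
f_j(t,z):=g(z)+e_j(t)h(z),\qquad S(t):=\int_{T_{j+1}}^te_j(s)\,ds,\\
v(t,x):=U(x)-S(t)\,h(U'(x))-(r^3+1)(T_j-t)-\frac1r .
\end{gather*}
The function $h\circ U'$ is $C^{1,1}$ with compact support, since $h$ is supported in $(0,\bar p)$. Hence
\[
\partial_tv+\tfrac12\partial_{xx}v+f_j(t,\partial_xv)=\tfrac12U''+g(U')+r^3+1+O(\sup|S|),
\]
where the implied constant does not depend on $e_j$. We let $e_j$ alternate so fast that
\begin{equation}\label{sub}
\partial_tv+\tfrac12\partial_{xx}v+f_j(t,\partial_xv)\ge0\ \text{ a.e.}\qquad\text{and}\qquad\sup|S|\cdot\max h\le\frac1r .
\end{equation}

For $t\in I_j$ we now define
\[
\sigma(t,\gamma):=\sqrt{1-e_j(t)\,\eta_{j+1}(\gamma)},\qquad f(t,z):=(-1)^jf_j\big(t,(-1)^jz\big).
\]
At all other times, $\sigma:=1$ and $f:=0$. Then (Vol) holds, $|\sigma-1|\le b_1$, and $f$ has the required Lipschitz bound by \eqref{gh}.

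\smallskip
\emph{Step 3: passing from one interval to the next.} Suppose that $(Y,Z)$ is a solution, and write $\eta_j$ for $\eta_j(M)$. On each $[T_j,T]$ the driver is globally Lipschitz and vanishes at $z=0$. So comparison is available there, and $|Y|\le1$. We prove by induction that
\begin{equation}\label{ind}
(-1)^jY_{T_j}\ge1-\ell_j\ \text{ on }\{\eta_j=b_j\},\qquad(-1)^jY_{T_j}\le-1+\ell_j\ \text{ on }\{\eta_j=0\}.
\end{equation}
For $j=0$ this is the definition of $\xi$. Assume \eqref{ind} for some $j$. On $I_j$, the process $\tilde Y:=(-1)^jY$ solves the BSDE with driver $f_j$. Put $X_t:=M_t-M_{T_{j+1}}$, and note that $\eta_{j+1}$ is known at time $T_{j+1}$.

On $\{\eta_{j+1}=0\}$, the process $X$ is a Brownian motion on $I_j$. By \eqref{sub}, $\underline Y_t:=1-\ell_j+v(t,X_t)$ is a subsolution, and $\underline Y_t\le1-\ell_j+U(X_t)$. Stop when $X$ reaches $-b_j$, or else at $T_j$. In the first case $\underline Y\le-1\le\tilde Y$. In the second case $\eta_j=b_j$, so $\underline Y\le1-\ell_j\le\tilde Y$. Comparison and \eqref{height} give
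\[
\tilde Y_{T_{j+1}}\ge1-\ell_j+U(0)-\frac3r\ge1-\ell_{j+1}\qquad\text{on }\{\eta_{j+1}=0\}.
\]

On $\{\eta_{j+1}=b_{j+1}\}$, we have $f_j(t,p)\,dA_t=h(p)\,(e_j(t)-b_{j+1})\,dt$. Therefore
\[
\overline Y_t:=-1+\ell_j+p\,(X_t+2b_j)+\Big(\frac1r-h(p)S(t)\Big)+b_{j+1}h(p)\,(t-T_{j+1})
\]
follows the dynamics of the BSDE with driver $f_j$ and constant integrand $p$. Stop when $X$ reaches $-2b_j$, or else at $T_j$. In the first case it is already known that $\eta_j=0$. Comparison with a constant then gives $\tilde Y\le-1+\ell_j\le\overline Y$ at the stopping time. In the second case,
\[
\overline Y_{T_j}\ge-1+b_{j+1}h(p)\,r^{-4}=-1+\frac{\sqrt r}{10}\ge1\ge\tilde Y_{T_j}.
\]
Comparison gives
\[
\tilde Y_{T_{j+1}}\le-1+\ell_j+\frac3r\le-1+\ell_{j+1}\qquad\text{on }\{\eta_{j+1}=b_{j+1}\}.
\]
After a change of sign, the two bounds on $\tilde Y_{T_{j+1}}$ are \eqref{ind} for $j+1$.

\smallskip
\emph{Step 4: the contradiction.} Since $\sigma^2\ge1/2$, a time change and the reflection principle give
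\[
\bbP(\eta_j\ne0)\le\bbP\big(|W_{r_j^{-4}/2}|<2b_j\big)\le3r_j^{-11}.
\]
By the Borel--Cantelli lemma, a.s.\ $\eta_j=0$ for all large $j$. By \eqref{ind}, $(-1)^jY_{T_j}\le-1/2$ for all large $j$. So $Y$ has no limit at time $0$, a contradiction. Finally, $M=W$ when all $\eta_j$ vanish. The last assertion of the theorem follows by increasing $r_0$.
\end{proof}

Theorems \ref{thm:main} and \ref{thm:counter} together give the criterion announced in the introduction.

\begin{corollary}
For a growth function $\rho$, an exponent $q\in[0,3)$ and $T>0$, the following are equivalent.
\begin{itemize}
\item[\rm(i)] $\int_0^\infty dr/\rho(r)=\infty$.
\item[\rm(ii)] For all $n$ and $L$, every BSDE \eqref{bsde} satisfying {\rm(Vol)}, {\rm(Lip)} and {\rm(Loc$_{\rho,q}$)} has a unique solution with bounded $Z$.
\item[\rm(iii)] Every such BSDE has at least one solution.
\end{itemize}
\end{corollary}

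\begin{remark}
The example satisfies the hypotheses of \cite[Theorem 5.8]{Nam}. The variable $A_T$ is bounded, $m=1$, and $M$ has the representation property. Conditions (Diff') and (Loc') of that paper hold with $D_f=C_y=0$. The filtration in \cite{Nam} also carries an independent Poisson measure. Adding one changes nothing, because the solution on $[T_j,T]$ is unique in the larger filtration as well.
\end{remark}

\subsection{The role of the other assumptions}\label{sec:hyp}

\begin{remark}
Let $n=1$ and $T=2$. Let $\sigma=1$ on $[0,1]$ and $\sigma=\psi(\gamma_1)$ on $(1,2]$, where $\psi:\bbR\to[1,2]$ is continuous. For $f=0$ and $\xi=|\gamma_2-\gamma_1|$ we get $Y_1=\sqrt{2/\pi}\,\psi(W_1)$. Hence $Z$ is bounded only if $\psi$ is Lipschitz, and the Lipschitz condition in (Vol) cannot be replaced by a H\"older condition. Note also that shifting the path from a time before $1$ onwards does not change $\xi$, although $Z$ does not vanish on $[0,1]$ for nonconstant $\psi$. This is why $Z$ cannot be identified with the path-derivative of \cite{Nam}.

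The bound on $f(t,\gamma,y,0)$ cannot be omitted either. For $\psi^2=2+\sin$, $\xi=0$ and $f=\gamma_1\mathbf 1_{\{t>1\}}$ we get $Y_1=W_1(2+\sin W_1)$, so $Z$ is unbounded.
\end{remark}

Without ellipticity, a small change of the volatility can grow exponentially within one interval. The scales in the counterexample can then be much further apart, and \eqref{nagumo} is no longer sufficient.

\begin{proposition}
Let $n=3$. There are a bounded Lipschitz volatility, a bounded Lipschitz $\xi$ and a driver $f=f(t,z)$ satisfying {\rm(N)} with $\rho(r)=O(r\log r\log\log r)$, such that \eqref{bsde} has no solution.
\end{proposition}

\begin{proof}
We modify the proof of Theorem \ref{thm:counter}. Let $\kappa(r):=\log r\log\log r$ for large $r$, and let $r_{j+1}:=e^{r_j}$. For large $r_0$ we still have $T_0\le T$ and $\ell_j\le1/2$. Define $\eta_j$ and $\xi$ using the scalar path $\gamma^1-\gamma^2$. For $t\in I_j$ put
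\[
\zeta:=\eta_{j+1}(\gamma)+\gamma^2_t-\gamma^2_{T_{j+1}},\qquad\hat\zeta:=\zeta^+\wedge\tfrac12,\qquad\sigma:=\diag\Big(1,\ \hat\zeta,\ \sqrt{1-\hat\zeta^2}\Big).
\]
With $p,g,h$ as before, let
\[
F_j(z):=g(z_1)+h(z_1)\big((-1)\vee(z_2/p)\wedge1\big),\qquad f(t,z):=\tfrac12(-1)^jF_j\big((-1)^j\sqrt2\,z\big).
\]
At all other times let $\sigma:=\diag(1,0,1)$ and $f:=0$. Each $F_j$ is globally Lipschitz, and $|\nabla F_j(z)|\le C|z|\kappa(|z|)$ uniformly in $j$. So (N) holds. Since $A_t=2t$, on $I_j$ the process $\tilde Y=(-1)^jY$ solves the Brownian BSDE with driver $F_j$. Let $X$ and $B$ be the increments of $M^1-M^2$ and of $W$ since $T_{j+1}$. We check the induction step for \eqref{ind}.

On $\{\eta_{j+1}=0\}$ we have $\zeta\equiv0$ and $X=B^1$. So $1-\ell_j+U(X_t)-r^3(T_j-t)$ is a subsolution, and $\tilde Y_{T_{j+1}}\ge1-\ell_{j+1}$ follows as before.

On $\{\eta_{j+1}=b_{j+1}\}$, write $s:=t-T_{j+1}$. Until $\zeta$ reaches $1/2$, we have $\zeta_t=b_{j+1}\exp(B^2_t-s/2)$ and $X=B^1-\zeta+b_{j+1}$. Put
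\[
\Xi_t:=\frac1r\exp\Big(-B^2_t+\Big(\frac p{10}-\frac12\Big)s\Big),\qquad\overline Y_t:=-1+\ell_j+p\,(B^1_t+3b_j)+\Xi_t .
\]
While $\Xi\le2$, the process $\overline Y$ follows the dynamics with driver $F_j$ and integrand $(p,-\Xi,0)$. Stop when $X=-2b_j$, or $\zeta=1/2$, or $\Xi=2$. This happens by time $T_j$, since otherwise
\[
1>\zeta_{T_j}\Xi_{T_j}=r^{-1}\exp\big(-13r+r^8/10-r^{-4}\big),
\]
which is false. Up to the stopping time, $B^1+3b_j\ge\zeta>0$. At that time $\overline Y\ge-1+\ell_j\ge\tilde Y$ in the first case, and $\overline Y\ge1\ge\tilde Y$ in the other two. Hence $\tilde Y_{T_{j+1}}\le-1+\ell_j+4/r\le-1+\ell_{j+1}$.

This proves \eqref{ind}. Step 4 applies without change, because $d[X,X]\ge dt$.
\end{proof}

\end{document}
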